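\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\m}{\mathfrak m}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\im}{im}

\keywords{Bratteli diagrams, Vershik maps, dimension groups}
\subjclass[2020]{Primary 37B10; Secondary 06F20, 37A55, 03E15}

\begin{document}
\title{Perfect orderings on arbitrary Bratteli diagrams}
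\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An ordering of a Bratteli diagram is \emph{perfect} if its successor map extends to a homeomorphism of the path space. We characterize the diagrams that are equivalent to a perfectly ordered diagram, and the sets of extreme paths that can occur. To a perfect ordering we attach its \emph{index}, which consists of the space $Y$ of minimal paths, two maps from $Y$ to the prime spectrum of the dimension group $G$, and a homomorphism $C(Y,\Z)\to G$. We prove that four algebraic conditions describe exactly which indices occur. There is no assumption of simplicity, aperiodicity or finite rank, so this gives the Herman--Putnam--Skau realization theorem a form valid for every dimension group. If the given diagram has finite rank, the perfectly ordered one can be chosen of finite rank. We deduce explicit criteria for several classes of diagrams. We also show that no Borel criterion exists in general: the diagrams equivalent to a perfectly ordered one form a complete analytic set.
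\end{abstract}

\maketitle

\section{Introduction}\label{Introduction}

Bratteli diagrams were invented to describe AF algebras \cite{Br}, and they entered dynamics through the work of Vershik \cite{Ve} and of Herman, Putnam and Skau \cite{HPS}. Two theorems of \cite{HPS} explain their success. By the \emph{model theorem}, every minimal homeomorphism of a Cantor set is the Vershik map of an ordered diagram. By the \emph{realization theorem}, every simple diagram can be telescoped and ordered so that it has a Vershik map; hence every simple dimension group comes from a minimal system. Both theorems are proved there for essentially minimal systems as well. The model theorem was later extended to aperiodic systems \cite{Me}, and then to all homeomorphisms of zero-dimensional compact metric spaces \cite{Sh}; see also \cite{DK}. The realization theorem does not extend as it stands, since Medynets \cite{Me} found a diagram on which no ordering has a continuous Vershik map. This article finds its general form.

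Here is the source of the difficulty. Each level of a diagram cuts the path space into towers, and an ordering says how the towers of one level are stacked to form those of the next. Suppose that the ordering is \emph{perfect}, that is, it admits a Vershik map $T$. At a deep level, the bottom of each tower lies near a minimal path, and so does the $T$-image of its top. A tower is therefore an arc joining two small pieces of the set of minimal paths, and towers can only be stacked along directed paths of the resulting graph. The incidence matrices prescribe how often each arc has to be used. So they must meet Euler's two conditions, balance and connectivity, at every level.

Bezuglyi, Kwiatkowski and Yassawi \cite{BKY} began the systematic study of perfect orderings. They asked which diagrams support one, how many maximal paths it can have, what structure this forces on the dimension group, and what happens in infinite rank. In finite rank they expressed Euler's conditions through skeletons and associated graphs, and this combinatorial description was carried to infinite rank in \cite{BY}. On the algebraic side, Putnam's exact sequence \cite{Pu}, extended to non-minimal systems by Poon \cite{Po}, shows that extreme paths leave a trace in the dimension group. For a simple diagram, $j$ maximal paths produce a copy of $\Z^{j-1}$ among the infinitesimals. Giordano, Putnam and Skau \cite{GPS} realized extensions of this kind for simple groups in the course of their classification. The closest earlier work in the non-simple case is that of Bezuglyi, Niu and Sun \cite{BNS}. They treat systems with finitely many minimal sets in which all other orbits are dense, show that the associated index map takes infinitesimal values, and describe the corresponding diagrams by transition graphs. Random orderings are studied in \cite{BKY,JQY}.

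We answer the existence question for every diagram, up to the usual equivalence generated by telescoping. Equivalent diagrams have the same dimension group and the same tail relation, so this is the question of whether a given tail relation comes from a Vershik map. It differs from the question for the telescopings of one fixed diagram, which does not depend on the dimension group alone (Example \ref{matrices}).

Section \ref{Preliminaries} contains definitions and a local-to-global principle for dimension groups. In Section \ref{index} we define the \emph{index} of a perfect ordering and state the main result, Theorem \ref{main}: a candidate index is realized if and only if it satisfies four conditions, (A1)--(A4) of Definition \ref{admissible}. They concern only the dimension group and its ideals, and mention neither levels nor incidence matrices.

Section \ref{characterization} proves that the conditions are sufficient. The outer scheme is the intertwining argument of Effros, Handelman and Shen \cite{EHS}. Our graphs are relatives of the associated graphs of \cite{BKY} and of the graph covers of \cite{GM,Sh}, and Euler's theorem plays the role that it has in \cite{BKY,BY}. The new task is to produce these graphs from algebraic information, for all ideals at once. We obtain balance by passing to a maximal counterexample, which is a prime ideal, and solving a network flow problem there. We obtain connectivity from the topology of the prime spectrum.

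In Section \ref{applications} we make the criterion explicit for simple diagrams, for a class containing the non-simple examples of \cite{Me,BKY} with non-cyclic middle part, and for groups with finitely many ideals and no discrete orbits. For instance, a simple diagram with infinite path space is equivalent to a perfectly ordered diagram with $j$ maximal paths exactly when its infinitesimals contain a \emph{pure} copy of $\Z^{j-1}$. In general the criterion asks for the existence of a homomorphism. Section \ref{complexity} shows that such a quantifier cannot be removed, because the class of diagrams in question is not Borel.

Some questions remain. How small can the rank in Theorem \ref{main} be made? Is the criterion decidable for stationary diagrams? To what extent does the index determine the crossed product $C(X_B)\rtimes_T\Z$?

\section{Bratteli diagrams and dimension groups}\label{Preliminaries}

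\subsection{Main definitions}

We write $\N=\{0,1,2,\dots\}$. A \emph{Bratteli diagram} $B$ has finite vertex sets $V_0=\{v_0\},V_1,V_2,\dots$ and finitely many edges from each $V_n$ to $V_{n+1}$. Every vertex emits an edge, and every vertex other than $v_0$ receives one. The infinite paths from $v_0$ form a zero-dimensional compact metrizable space $X_B$. Two paths are \emph{tail equivalent} if they agree from some level on. We allow isolated points and finite tail classes. The \emph{rank} of $B$ is $\liminf |V_n|$.

The \emph{dimension group} $G$ of $B$ is the direct limit of the ordered groups $\Z^{V_n}$ under the incidence matrices. A vertex $v$ has a class $[v]\in G^+$, and $u=[v_0]$ is an order unit. Two diagrams are \emph{equivalent} if they are joined by a chain of telescopings, inverse telescopings and isomorphisms. This happens exactly when the pairs $(G,u)$ are isomorphic. By \cite{EHS}, the groups that occur are the countable unperforated ordered groups with the Riesz interpolation property and an order unit.

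Once a representative of $g\in G$ has been chosen at some level, $g$ has a coordinate $g_v\in\Z$ at every vertex $v$ of that or a later level. We say that a statement holds at \emph{deep} vertices if it holds at all vertices from some level on. Any finite set of linear equations and inequalities in $G$ holds coordinatewise at deep vertices. For a vector $a\in G^k$ we write $a_v\in\Z^k$ for its vector of coordinates.

\begin{definition}
An \emph{ordering} of $B$ is a linear order on the edges entering each vertex. A path is \emph{minimal} (\emph{maximal}) if all of its edges are. The infinite minimal and maximal paths form closed sets $X_{\min}$ and $X_{\max}$. The \emph{successor} of a non-maximal path is obtained by raising its first non-maximal edge by one and replacing the earlier edges by the minimal path. A \emph{Vershik map} is a homeomorphism $T$ of $X_B$ that extends the successor map. It carries $X_{\max}$ onto $X_{\min}$. The ordering is \emph{perfect} if a Vershik map exists.
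\end{definition}

When $X_{\max}$ has interior there may be several Vershik maps, and we regard one of them as part of the perfect ordering. The \emph{tower} of $v$ consists of the cylinder sets of the paths from $v_0$ to $v$. A function $F\in C(X_B,\Z)$ has a class $[F]\in G$, whose coordinate at a deep vertex is the sum of the values of $F$ over the tower.

\subsection{Ideals}

An \emph{ideal} of $G$ is an order-convex subgroup generated by its positive elements. We write $I(c)$ for the ideal generated by $c\in G^+$. A vertex $v$ is \emph{off} the ideal $J$ if $[v]\notin J$, and $X_J$ is the set of paths all of whose vertices are off $J$. A proper ideal is \emph{prime} if it is not the intersection of two larger ideals. The set $\Prim G$ of primes has the topology with base $N(g)=\{\p: g\notin\p\}$, $g\in G^+$. We use the following standard facts \cite{Br,Ef}.

\begin{enumerate}
\item The map $J\mapsto X_J$ is an inclusion-reversing bijection from ideals to closed tail-invariant sets. The vertices off $J$ form a diagram with dimension group $G/J$. The closed subsets of $\Prim G$ are the sets $\Prim(G/J)=\{\p:\p\supset J\}$.
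\item For $x\in X_B$, the closure of the tail class of $x$ is $X_{\p_x}$ for a prime $\p_x$, and every prime arises in this way. For $g\geq0$, we have $g\notin\p_x$ if and only if $g_w>0$ at the deep vertices $w$ of $x$. The sets $N([w])$, for $w$ on $x$, form a neighbourhood base at $\p_x$.
\item The map $x\mapsto\p_x$ is continuous. It identifies $C(\Prim(G/J),\Z)$ with the continuous tail-invariant integer functions on $X_J$.
\item If $\p$ is prime, then any two non-zero positive elements of $G/\p$ have a common non-zero positive lower bound.
\end{enumerate}

\begin{lemma}\label{gluing}
Let $J$ be an ideal, and let $a\in G^k$ be represented at level $n$. Suppose that a vertex of level at least $n$ has been chosen on each path of $X_J$. Then there are finitely many chosen vertices $w$, and elements $0\leq h_w\leq[w]$, such that $a\equiv\sum_w h_wa_w$ modulo $J$.
\end{lemma}

\begin{proof}
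We work in the diagram of vertices off $J$. By compactness there is a finite set $W$ of chosen vertices that every infinite path meets. Take a level $m$ beyond $W$. For $w\in W$ and $v\in V_m$, let $\nu(w,v)$ be the number of paths from $w$ to $v$ that do not meet $W$ again. Every path from level $n$ to $v$ meets $W$. Sorting these paths by their last visit to $W$ gives $a_v=\sum_w\nu(w,v)a_w$. Put $h_w=\sum_v\nu(w,v)[v]$.
\end{proof}

For $R\subset\Z^k$, we say that $a\in G^k$ is \emph{$R$-decomposable modulo $J$} if it is congruent modulo $J$ to a finite sum $\sum_{r\in R}h_r\,r$ with $h_r\in G^+$. When $J=0$ we omit it.

\begin{corollary}\label{local}
A vector is $R$-decomposable modulo $J$ if and only if it is $R$-decomposable modulo every prime containing $J$. In particular:
\begin{enumerate}
\item an element lies in $J$ if and only if it lies in every prime containing $J$;
\item if $a$ is not $R$-decomposable, then there is a prime $\p$ such that $a$ is not $R$-decomposable modulo $\p$, but is $R$-decomposable modulo every strictly larger ideal.
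\end{enumerate}
\end{corollary}

\begin{proof}
If $a$ is $R$-decomposable modulo $\p_x$, then $a_w$ is an $\N$-combination of elements of $R$ at the deep vertices $w$ of $x$. So Lemma \ref{gluing} gives the first statement, and (1) is the case $R=\{0\}$. A congruence that holds modulo the union of a chain of ideals holds modulo one of them. Hence Zorn's lemma gives an ideal that is maximal among those modulo which $a$ is not $R$-decomposable. By the first statement it is prime.
\end{proof}

\section{The index of a perfect ordering}\label{index}

Suppose that $B$ is perfectly ordered, with Vershik map $T$. Put $Y=X_{\min}$. For $y\in Y$, let $y^+=y$ and $y^-=T^{-1}y$. For a vertex $v$, let $o_v$ be a point in the bottom of its tower, and let $t_v$ be the $T$-image of a point in the top. If $\wt f\in C(X_B,\Z)$, then at deep vertices the numbers $\wt f(o_v)$ and $\wt f(t_v)$ do not depend on these choices, and
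\begin{equation}\label{coordinates}
[\wt f-\wt f\circ T]_v=\wt f(o_v)-\wt f(t_v).
\end{equation}
The points $o_v$ and $t_v$ approach $Y$ uniformly as the level grows. So the class in \eqref{coordinates} depends only on $f=\wt f|_Y$.

\begin{definition}
The \emph{index} of the perfect ordering is $(Y,p^+,p^-,\partial)$, where
\[
p^\pm(y)=\p_{y^\pm},\qquad \partial f=[\wt f-\wt f\circ T]\quad\text{for } f\in C(Y,\Z).
\]
\end{definition}

The homomorphism $\partial$ is the one in the exact sequence of \cite{Pu,Po}. Its cokernel is the ordered cohomology group $K^0(X_B,T)$.

A \emph{datum} on $G$ consists of a zero-dimensional compact metrizable space $Y$, continuous maps $p^\pm:Y\to\Prim G$, and a homomorphism $\partial:C(Y,\Z)\to G$. For an ideal $J$ we define the closed sets
\[
Y_J^\pm=\{y:\ p^\pm(y)\supset J\},\qquad Y_J=Y_J^+\cup Y_J^- .
\]

\begin{definition}\label{admissible}
A datum is \emph{admissible} if the following hold for all proper ideals $J$, primes $\p$, clopen sets $U\subset Y$ and signs $\eps\in\{+,-\}$.
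\begin{enumerate}
\item[(A1)] The sets $Y_J^+$ and $Y_J^-$ are non-empty. Moreover, $\partial f\in J$ if and only if there is $\varphi\in C(\Prim(G/J),\Z)$ with $f=\varphi\circ p^+$ on $Y_J^+$ and $f=\varphi\circ p^-$ on $Y_J^-$.
\item[(A2)] The group $G/(J+\im\partial)$ is torsion-free.
\item[(A3)] If $a\in G^+$ and $\partial1_U\leq Na$ for some $N\in\N$, then $\partial1_U\leq a$.
\item[(A4)] If $U\cap Y_\p^\eps=\emptyset$, then $\eps\,\partial1_U\leq0$ in $G/\p$. If $U$ contains a point $y$ with $p^\eps(y)=\p$, then $\eps\,\partial1_U$ is not strictly negative in $G/\p$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{main}
Let $B$ be any Bratteli diagram, with dimension group $(G,u)$. A datum on $G$ is the index of a perfect ordering on a diagram equivalent to $B$ if and only if it is admissible. In particular, $B$ is equivalent to a perfectly ordered diagram if and only if $G$ carries an admissible datum. If $B$ has finite rank $d$, the perfectly ordered diagram can be chosen of rank at most $4d^32^d$.
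\end{theorem}

The datum and the index are identified here by an isomorphism of dimension groups with order unit and a homeomorphism $Y\cong X_{\min}$.

\begin{proof}[Proof of necessity]
Fix a proper ideal $J$. Consider the union of the bottoms of the towers of level $n$ that are off $J$. As $n$ grows, it decreases to $X_{\min}\cap X_J=Y_J^+$. So $Y_J^+\neq\emptyset$, and $o_v$ approaches $Y_J^+$ when $v$ runs through deep vertices off $J$. In the same way $Y_J^-\neq\emptyset$, and $t_v$ approaches $Y_J^-$. Next, a tail class is an interval of a $T$-orbit, and the towers of a given level cut it into consecutive blocks. If a block in the tower of $v$ is followed by a block in the tower of $v'$, and the level is deep, then $\wt f(t_v)=\wt f(o_{v'})$.

Suppose that $\partial f\in J$. At a deep level, $\wt f(o_v)=\wt f(t_v)$ for all $v$ off $J$. Assign this value to the points of $X_J$ that pass through $v$. The resulting function is continuous, and it is tail-invariant by the remark on blocks. It takes the value $f(y)$ at $y^\pm$ whenever $y^\pm\in X_J$, so it is the required $\varphi$. Conversely, suppose that $\varphi$ is given, and view it as a function on $X_J$. It agrees with $\wt f$ near the minimal paths of $X_J$, and with $\wt f\circ T$ near the maximal ones. Since it is tail-invariant, \eqref{coordinates} vanishes at deep vertices off $J$. This proves (A1).

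For (A2), suppose that $\ell g\equiv\partial f$ modulo $J$, with $\ell\geq1$. Write $\wt f=\wt f_0+\ell\wt f_1$ with $0\leq\wt f_0<\ell$. At deep vertices off $J$ we have $\wt f(o_v)\equiv\wt f(t_v)$ modulo $\ell$, so $\partial f_0\in J$. As $G/J$ is torsion-free, $g\equiv\partial f_1$ modulo $J$.

Now extend $1_U$ to the indicator of a clopen set $\wt U\subset X_B$. By \eqref{coordinates}, the deep coordinates of $\partial1_U$ lie in $\{0,1,-1\}$, and (A3) follows.

We check (A4) for $\eps=+$; the other sign is symmetric. If $U$ misses $Y_\p^+$, then $o_v\notin\wt U$ at deep vertices off $\p$, so $\partial1_U\leq0$ in $G/\p$. Now let $y\in U$ and $\p=p^+(y)$, and suppose that $\partial1_U\leq0$ in $G/\p$. At a deep level, $o_v\in\wt U$ then implies $t_v\in\wt U$ for every $v$ off $\p$. The blocks of the tail class of $y^+$ start in $\wt U$, and they visit the tower of every such $v$. So $o_v,t_v\in\wt U$ for all of them, and $\partial1_U\in\p$.
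\end{proof}

We record three consequences of admissibility. First, $\Prim(G/\p)$ is connected, because $\p$ is dense in it. So (A1) and (A2) give, for every prime $\p$ and every integer $\ell\geq2$,
\begin{equation}\label{constant}
\begin{aligned}
\partial f\in\p\ &\Longleftrightarrow\ f\text{ is constant on }Y_\p,\\
\partial f\in\p+\ell G\ &\Longrightarrow\ f\text{ is constant modulo $\ell$ on }Y_\p .
\end{aligned}
\end{equation}
Second, suppose that $c\in G^+$ and $\partial1_U\in I(c)$. By (A1) for $J=I(c)$:
\begin{equation}\label{sides}
\parbox{0.82\textwidth}{if $c\in\p$, then $Y_\p$ lies on one side of $U$, that is, in $U$ or in $Y\setminus U$; this side is a locally constant function on $\{\p:c\in\p\}$.}
\end{equation}
Third, (A3) also holds in every quotient $G/J$. Indeed, if $\partial1_U\leq Na+j$ with $N\geq1$ and $j\in J^+$, then (A3) gives $\partial1_U\leq a+j$.

\section{Diagrams that support perfect orderings}\label{characterization}

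In this section we fix an admissible datum and realize it. The members of a clopen partition $P$ of $Y$ are called \emph{cells}, and we identify a set of cells with its union. A \emph{root} is a vector $\delta_A-\delta_{A'}\in\Z^P$; we allow $A=A'$. For $b\in\Z^P$ and $U\subset P$, we write $b(U)=\sum_{A\in U}b(A)$.

\subsection{Balance}

\begin{proposition}\label{balance}
Let $a\in(G^+)^k$, and let $\beta:\Z^k\to\Z^P$ be a homomorphism such that $\beta(r)(P)=0$ for all $r$ and
\[
\partial1_A=\sum_{i=1}^k\beta(\delta_i)(A)\,a_i\qquad(A\in P).
\]
Then $a$ is $R$-decomposable, where $R=\{r\in\N^k:\beta(r)\text{ is a root}\}$.
\end{proposition}

\begin{proof}
Suppose not. Take $\p$ as in Corollary \ref{local}(2), and work in $\bar G=G/\p$ from now on. We shall show that $a$ is $R$-decomposable in $\bar G$, which is a contradiction.

Let $c\in\bar G^+$ be non-zero, and let $a'\in(\bar G^+)^k$ be congruent to $a$ modulo $I(c)$. At deep vertices off $I(c)$, the vector $a'_v=a_v$ is an $\N$-combination of elements of $R$. Separating these vertices from the others gives
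\begin{equation}\label{split}
a'=\sum_r h_r\,r+a'',\qquad r\in R,\quad h_r\in\bar G^+,\quad a''\in(I(c)^+)^k .
\end{equation}
We view each $r$ with $\beta(r)=\delta_A-\delta_{A'}\neq0$ as an arc from $A$ to $A'$. Let $h'_r\geq0$ be congruent to $h_r$ modulo $I(c)$. Since $\partial1_U\equiv\sum_r\beta(r)(U)h'_r$ modulo $I(c)$, the element $\partial1_U$ is bounded by a multiple of the right side of the following inequality. So (A3) yields
\begin{equation}\label{cut}
\partial1_U\ \leq\ c+\sum_{r\text{ leaves }U}h'_r\qquad(U\subset P).
\end{equation}
Call a minimal non-zero positive element an \emph{atom}.

\medskip
\emph{Case I: $\bar G$ has an atom $c$.} Then $I(c)=\Z c$. A positive element $h\notin\Z c$ has a non-zero lower bound in common with $c$, so $h\geq c$. By induction, $h\geq Kc$ for all $K$. Taking $a'=a$ in \eqref{split}, we may write
\[
a=\sum_rh_r\,r+c\rho,\qquad\rho\in\N^k,\quad h_r\notin\Z c .
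\]
Suppose that no arc enters $U$ and that $n_U$ arcs leave it. Then
\[
\partial1_U=\sum_{r\text{ leaves }U}h_r+\beta(\rho)(U)\,c .
\]
Applying \eqref{cut} with $h'_r=h_r-Kc$, we get $\beta(\rho)(U)+Kn_U\leq1$ for every $K$. Hence $n_U=0$ and $\beta(\rho)(U)\leq1$.

It follows that every component of the graph of arcs on $P$ is strongly connected. The totals of $\beta(\rho)$ over the components have sum zero, and all their partial sums are at most $1$. So either all totals vanish, or one is $1$, one is $-1$ and the rest vanish. On a strongly connected component, every integer vector with sum zero is an $\N$-combination of the vectors $\beta(r)$. We can therefore choose $t_r\in\N$ such that $\beta(\rho+\sum t_rr)$ is a root. Then
\[
a=\sum_r(h_r-t_rc)\,r+c\Big(\rho+\sum_rt_rr\Big)
\]
is an $R$-decomposition.

\medskip
\emph{Case II: $\bar G$ has no atom.} Let $S=\{i:a_i\neq0\}$. We may assume that $S\neq\emptyset$, and we work in $\Z^S$, writing $\mathbf1$ for its all-ones vector. Let $Q$ be the set of cells that meet $Y_\p$, and let $\Lambda\subset\Z^Q$ be the lattice of vectors with sum zero. At deep vertices off $\p$, the vector $\beta(a_v)$ has entries $(\partial1_A)_v$, so it lies in $\Lambda$ by \eqref{constant}.

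These vectors generate $\Lambda$ at each deep level. Otherwise there would be a prime number $\ell$ and an $f\in\Z^Q$, not constant modulo $\ell$, that is orthogonal to all of them modulo $\ell$. This would give $\partial f\in\ell\bar G$, contrary to \eqref{constant}. So for each root $\alpha\in\Lambda$ we can fix $\zeta_\alpha\in\Z^S$ with $\beta(\zeta_\alpha)=\alpha$.

Let $K\geq1$. The $a_i$, $i\in S$, have a common non-zero positive lower bound. In the absence of atoms, any non-zero positive element is a sum of two such elements, and so it dominates twice a common non-zero positive lower bound of the two. Repeating this, we find $c>0$ with $Kc\leq a_i$ for all $i\in S$. Apply \eqref{split} to $a'=a-Kc\mathbf1$, and apply \eqref{cut} with $h'_r=h_r$.

Fix a deep vertex $v$ off $\p$, and form a network on $P$. Give each arc $r$ the capacity $(h_r)_v$. For each ordered pair of distinct cells of $Q$, add an arc of capacity $c_v$. If $U$ splits $Q$, then \eqref{cut} shows that $\beta(a_v)(U)$ is at most the capacity leaving $U$. If $U$ does not split $Q$, then $\beta(a_v)(U)=0$. By Gale's theorem \cite{Ga}, these cut inequalities guarantee an integer flow within the capacities whose net outflow is $\beta(a_v)$. Let $t_r\leq(h_r)_v$ be its value on $r$, and put $\rho_v=a_v-\sum t_rr$. Then
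\[
\rho_v\geq Kc_v\mathbf1,\qquad\beta(\rho_v)=\alpha_1+\dots+\alpha_n,\qquad n\leq|Q|^2c_v,
\]
where the $\alpha_j$ are the roots in $\Lambda$ contributed by the added arcs. The vector
\[
\sigma_v=\rho_v-\zeta_{\alpha_1}-\dots-\zeta_{\alpha_n}
\]
satisfies $\beta(\sigma_v)=0$. If $C$ bounds the absolute values of the entries of the $\zeta_\alpha$, then $\sigma_v\geq(K-C|Q|^2)c_v\mathbf1$.

We use this twice. First take $K>C|Q|^2$ and a vertex with $c_v>0$. This gives a strictly positive vector in $\Z^S\cap\ker\beta$. By adding multiples of it to the $\zeta_\alpha$, we may assume that they all lie in $\N^S$, and hence in $R$. Now repeat the argument with the new value of $C$ and with $K>C|Q|^2$. At every deep vertex off $\p$,
\[
a_v=\sum_rt_rr+\zeta_{\alpha_1}+\dots+\zeta_{\alpha_n}+\sigma_v
\]
is an $\N$-combination of elements of $R$. So $a$ is $R$-decomposable in $\bar G$.
\end{proof}

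\subsection{Coherent graphs}

\begin{definition}
A \emph{weighted graph} $\Gamma$ is a finite directed multigraph whose nodes are the cells of a clopen partition $P$ of $Y$. Each arc $e$ has an origin $o(e)$, a terminus $t(e)$ and a non-zero weight $a_e\in G^+$. We require that $\sum_ea_e$ is an order unit, and that
\begin{equation}\label{weights}
\partial1_A=\sum_{o(e)=A}a_e-\sum_{t(e)=A}a_e\qquad(A\in P).
\end{equation}
For a prime $\p$, let $\Gamma_\p$ consist of the arcs with $a_e\notin\p$ and their endpoints; it has at least one arc. We call $\Gamma$ \emph{coherent} if, for every $\p$, the graph $\Gamma_\p$ is connected and contains every cell that meets $Y_\p$. Connectedness ignores orientation.
\end{definition}

\begin{proposition}\label{refinement}
Let $\Gamma$ be coherent, with nodes $P$ and arcs $E$, and let $P'$ refine $P$. For every deep level $m$ there is a coherent graph $\Gamma'$ with nodes $P'$, together with vectors $\xi(e')\in\N^{V_m}$ and non-empty directed paths $\tau(e')$ in $\Gamma$, indexed by the arcs $e'$ of $\Gamma'$, such that:
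\begin{enumerate}
\item $[v]=\sum_{e'}\xi(e')_v\,a_{e'}$ for all $v\in V_m$;
\item $\tau(e')$ runs from the node containing $o(e')$ to the node containing $t(e')$;
\item $\tau(e')$ uses each $e\in E$ exactly $\sum_v\xi(e')_v(a_e)_v$ times.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\xi\in\N^{V_m}$, define a multiset of arcs $\mu(\xi)\in\N^E$ and a vector $\beta(\xi)\in\Z^{P'}$ by
\[
\mu(\xi)(e)=\sum_v\xi_v(a_e)_v,\qquad\beta(\xi)(A)=\sum_v\xi_v(\partial1_A)_v .
\]
Since $m$ is deep, $\beta(\xi)$ has sum zero, and $\mu(\xi)\neq0$ when $\xi\neq0$. By \eqref{weights}, the sum of $\beta(\xi)$ over the cells inside a node of $\Gamma$ is the net outflow of $\mu(\xi)$ at that node. Call $\xi\neq0$ \emph{connected} if $\mu(\xi)$ is a connected graph and every cell in the support of $\beta(\xi)$ lies in one of its nodes.

Let $\mathbf v=([v])_{v\in V_m}$. Suppose that $w$ is a deep vertex on a path with prime $\p$. Then
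\begin{equation}\label{rows}
\parbox{0.82\textwidth}{$\mu(\mathbf v_w)$ has underlying graph $\Gamma_\p$, and $\beta(\mathbf v_w)$ is supported on cells that meet $Y_\p$.}
\end{equation}
Indeed, these two vectors have entries $(a_e)_w$ and $(\partial1_A)_w$, and \eqref{constant} applies.

\medskip
\emph{Step 1: cutting into paths.} By \eqref{rows} and coherence, $\mathbf v_w$ is connected. So Lemma \ref{gluing} writes $\mathbf v$ as a $G^+$-combination of connected vectors. Apply Proposition \ref{balance} to the coefficients of this combination. We find that $\mathbf v$ is a $G^+$-combination of vectors $\xi$, each of which is a sum of connected vectors and has $\beta(\xi)$ equal to a root.

Group the summands of $\xi$ according to the components of $\mu(\xi)$. This writes $\xi$ as a sum of connected vectors whose images under $\beta$ have disjoint supports. Each image has sum zero, so each is a root. We arrive at
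\begin{equation}\label{pieces}
\mathbf v=\sum_ig_i\,\xi_i,\qquad g_i\in G^+,\quad\xi_i\text{ connected},\quad\beta(\xi_i)\text{ a root}.
\end{equation}
Let $H$ be the graph on $P'$ that has an arc $i$ from $A$ to $A'$ whenever $\beta(\xi_i)=\delta_A-\delta_{A'}\neq0$. For such $i$, Euler's theorem arranges $\mu(\xi_i)$ into a directed path in $\Gamma$ from the node containing $A$ to the node containing $A'$. The remaining indices give closed paths. We must attach these to suitable cells, and we must deal with parts of $H$ that would destroy coherence.

\medskip
\emph{Step 2: main components.} Let $H_\p$ be the graph with node set $P'$ and with the arcs $i$ of $H$ such that $g_i\notin\p$. For $U\subset P'$, let $b_U$ be the sum of the $g_i$ over the arcs of $H$ that cross $U$ in either direction. By \eqref{pieces}, $\partial1_U\in I(b_U)$. If $U$ is a component of $H_\p$, then $b_U\in\p$, so $Y_\p$ lies on one side of $U$. Hence all the cells that meet $Y_\p$ belong to a single component of $H_\p$. We denote its set of cells by $C(\p)$.

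We claim that $C(\q)\supset C(\p)$ for all $\q$ near $\p$. By \eqref{sides}, $\p$ has a neighbourhood in which every $\q$ has two properties. First, $H_\q\supset H_\p$. Second, for each $U$ with $b_U\in\p\cap\q$, the sets $Y_\p$ and $Y_\q$ lie on the same side of $U$. For such $\q$, take $U=C(\q)$. Then $b_U\in\q$, and so $b_U\in\p$ by the first property. By the second, $Y_\p\subset U$. Thus $C(\p)$ meets $C(\q)$, and is contained in it.

Consequently, for each $U\subset P'$, the set
\[
O_U=\{\p:\ C(\p)\text{ has cells on both sides of }U\}
\]
is open. Write its complement as $\Prim(G/J)$. Every prime in the complement contains $\partial1_U$, by \eqref{constant}. So $\partial1_U\in J$ by Corollary \ref{local}(1), and we can choose $c_U\in J^+$ with $-c_U\leq\partial1_U\leq c_U$. Thus
\begin{equation}\label{witness}
\partial1_U\in I(c_U),\qquad N(c_U)\subset O_U .
\end{equation}

\medskip
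\emph{Step 3: the new graph.} On each path $x$, with prime $\p$, choose a vertex $w$ so deep that \eqref{rows} holds, that $\mathbf v_w=\sum_i(g_i)_w\xi_i$, and that:
\begin{enumerate}
\item[(a)] the coordinate at $w$ of each $g_i$ and each $c_U$ is positive if that element is not in $\p$, and is zero otherwise;
\item[(b)] if $c_U\in\p\cap\q$ and $\q\in N([w])$, then $Y_\p$ and $Y_\q$ lie on the same side of $U$.
\end{enumerate}
Condition (b) can be met because of \eqref{sides} and \eqref{witness}. Lemma \ref{gluing} gives finitely many of these vertices $w$, with associated primes $\p_w$, and non-zero weights $h_w\leq[w]$, such that
\begin{equation}\label{sum}
g_i=\sum_wh_w(g_i)_w,\qquad c_U=\sum_wh_w(c_U)_w .
\end{equation}

Fix one such $w$, and list $(g_i)_w$ copies of each index $i$. Call a copy \emph{main} if it is an arc of $H$ with both ends in $C(\p_w)$. Each main copy comes with a path in $\Gamma$, by Step 1. If $C(\p_w)$ is a single cell $A$, there are no main copies. In that case we introduce one main copy, which is a loop at $A$ with zero vector, and whose path is the empty path at the node containing $A$.

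The sum of $\beta(\xi_i)$ over the other copies is supported outside $C(\p_w)$. On the other hand, the sum over the main copies is supported in $C(\p_w)$, and by \eqref{rows} so is the sum over all copies. Hence the sum over the other copies is zero, and their arcs form a balanced multigraph in $\Gamma$. Each component of this multigraph is made of whole copies, because the $\xi_i$ are connected. By Euler's theorem it can be traversed as a closed path. It meets the path of some main copy, because $\Gamma_{\p_w}$ is connected and contains the nodes that meet $Y_{\p_w}$. Insert the closed path at a meeting point, and add the vectors $\xi_i$ of its copies to the vector of that main copy.

Each main copy now becomes an arc $e'$ of $\Gamma'$. It keeps its endpoints and has weight $h_w$. The enlarged path is $\tau(e')$, and the enlarged vector is $\xi(e')$. Properties (2) and (3) hold by construction, and (1) follows from \eqref{pieces} and \eqref{sum}. The roots of the arcs coming from $w$ add up to $\beta(\mathbf v_w)$, which gives \eqref{weights} for $\Gamma'$. By (1), the sum of the weights is an order unit. Note that the arcs coming from $w$ form a connected graph with node set $C(\p_w)$.

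\medskip
\emph{Step 4: coherence.} Let $\q$ be a prime, and let $U\subset P'$ be crossed by no arc of $\Gamma'_\q$. Consider any $w$ with $h_w\notin\q$. Then $C(\p_w)$ lies on one side of $U$, so $\p_w\notin O_U$. By \eqref{witness} we have $c_U\in\p_w$, and so $(c_U)_w=0$ by (a). As this holds for every such $w$, \eqref{sum} gives $c_U\in\q$. Also $\q\in N([w])$, since $h_w\leq[w]$. By (b), $Y_{\p_w}$ lies on the same side of $U$ as $Y_\q$, and hence so does $C(\p_w)$. Thus all of $\Gamma'_\q$ lies on the same side of $U$ as $Y_\q$. Taking $U$ to be a component of $\Gamma'_\q$ proves coherence.
\end{proof}

Let $\Gamma_0$ have the single node $Y$ and a single loop of weight $u$. It is coherent. Repeated use of Proposition \ref{refinement} gives coherent graphs $\Gamma_k$, with arc sets $E_k$ and with partitions $P_k$ whose mesh tends to zero. It also gives positive maps
\[
\Z^{E_0}\to\Z^{V_{m_0}}\to\Z^{E_1}\to\Z^{V_{m_1}}\to\cdots .
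\]
We choose $m_{k+1}$ so deep that the relations (1) of the previous step hold coordinatewise. The composite from $\Z^{V_{m_k}}$ to $\Z^{V_{m_{k+1}}}$ is then the connecting map of $B$.

Define an ordered diagram $B'$ as follows. Its vertex set at level $k$ is $E_k$. The edges entering $e'\in E_{k+1}$ come from the successive arcs of $\tau(e')$, in that order. By (3) and the intertwining above, $e\mapsto a_e$ identifies the dimension group of $B'$ with $(G,u)$. So $B'$ is equivalent to $B$.

We call such a sequence of coherent graphs and paths, with dimension group $(G,u)$, a \emph{resolution}. For $e\in E_l$ and $k<l$, iterated substitution gives a path $\tau_{k,l}(e)$ in $\Gamma_k$. A telescoping of a resolution is a resolution. It remains one if a path $\tau(e')$ is rearranged into another directed path with the same ends.

\subsection{Extreme paths}

For an infinite path $z$ in $B'$, let $z_k\in E_k$ be its vertex at level $k$. If $z$ is minimal, then $z_k$ is the first arc of $\tau(z_{k+1})$. So the cells $o(z_k)$ decrease to a point $y\in Y$, and we say that $z$ lies \emph{over} $y$. For maximal paths we use the cells $t(z_k)$. At this stage there may be many extreme paths over one point.

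\begin{lemma}\label{over}
In any resolution, every minimal path $z$ over $y$ satisfies $\p_z\subset p^+(y)$, and equality holds for at least one such path. The same is true for maximal paths and $p^-$.
\end{lemma}

\begin{proof}
We treat minimal paths. Let $\q=\p_z$, and suppose that $y\notin Y_\q^+$. Choose a clopen set $U\ni y$ that misses $Y_\q^+$. By (A4), $\partial1_U\leq0$ in $G/\q$. For large $k$, the coordinate of $\partial1_U$ at $e\in E_k$ is $1_U(o(e))-1_U(t(e))$. So we can fix $k$ such that no arc of $(\Gamma_k)_\q$ leaves $U$. For large $l$, the path $\tau_{k,l}(z_l)$ starts in $U$ and uses exactly the arcs of $(\Gamma_k)_\q$. Hence $(\Gamma_k)_\q$ lies in $U$. Coherence gives $Y_\q\subset U$, which is impossible because $Y_\q^+$ is non-empty and misses $U$. This proves the inclusion.

Now let $\p=p^+(y)$, and let $A\in P_k$ be the cell of $y$. By coherence, $A$ is an endpoint of an arc of $(\Gamma_k)_\p$. If no such arc started at $A$, then \eqref{weights} would make $\partial1_A$ strictly negative in $G/\p$, contrary to (A4). So at every level some arc off $\p$ starts at the cell of $y$. If $e$ has this property, so does the first arc of $\tau(e)$. K\"onig's lemma gives a minimal path $z\in X_\p$ over $y$. Then $\p_z\supset\p$, and equality follows from the first part.
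\end{proof}

\begin{lemma}\label{proper}
After telescoping and rearranging, we may assume that the first arc of $\tau(e')$ depends only on $o(e')$, and that its last arc depends only on $t(e')$.
\end{lemma}

\begin{proof}
Fix $k$ and $y\in Y$. Let $z^*$ be a minimal path over $y$ with prime $p^+(y)$, and put $e_y=z^*_k$. For $l>k$, call $e'\in E_l$ \emph{adapted} to $y$ if $\tau_{k,l}(e')$ begins with $e_y$ or uses $e_y$ at least twice. If the first arc of $\tau(e')$ is adapted, then so is $e'$.

Every minimal path $z$ over $y$ has an adapted vertex. This is clear for $z=z^*$. If $z\neq z^*$, the two paths are not tail equivalent, since a tail class contains at most one minimal path. By Lemma \ref{over}, $z^*$ lies in the closure of the class of $z$. So this class has infinitely many points that agree with $z^*$ up to level $k$. Therefore $\tau_{k,l}(z_l)$ uses $e_y$ at least twice when $l$ is large.

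By K\"onig's lemma there is a level at which every arc starting at the cell $U_y$ of $y$ is adapted to $y$. The same then holds for all arcs of later levels that start inside $U_y$. Finitely many of the sets $U_y$ cover $Y$. So for large $l$ we can assign to each $A\in P_l$ an arc $e\in E_k$, starting at the node containing $A$, with the following property: whenever $o(e')=A$, the path $\tau_{k,l}(e')$ begins with $e$ or uses $e$ at least twice.

If this path does not begin with $e$, write it as $\gamma_0\,e\,\gamma_1\,e\,\gamma_2$. Both $\gamma_0$ and $e\gamma_1$ are closed paths at $o(e)$, so we may replace it by $e\,\gamma_1\gamma_0\,e\,\gamma_2$. This changes neither the last arc nor the multiplicities. We choose $l$ large enough for the symmetric statement about maximal paths to hold as well. The symmetric rearrangement then fixes the last arcs without changing the first ones. Starting from $k=0$, we telescope from $k$ to $l$ and repeat from level $l$.
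\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{main}]
Take a resolution as in Lemma \ref{proper}. The level $k$ vertex of a minimal path over $y$ is determined by the cell of $y$ in $P_{k+1}$. Together with Lemma \ref{over}, this shows that there is exactly one minimal path $y^+$ over $y$, that it depends continuously on $y$, and that its prime is $p^+(y)$. The same holds for the maximal path $y^-$ over $y$ and $p^-(y)$. In particular, $X_{\min}\cong Y\cong X_{\max}$.

Extend the successor map by $Ty^-=y^+$. This is a bijection, and it is continuous off $X_{\max}$. Suppose that $x$ agrees with $y^-$ up to level $k+1$, so that $y\in t(x_{k+1})$. Then $Tx$ is minimal up to level $k+1$, and its vertex at that level has origin $t(x_{k+1})$. For maximal $x$ this holds by the definition of $T$. For non-maximal $x$ it holds because that vertex follows $x_{k+1}$ in some path $\tau_{k+1,l}(e')$. By Lemma \ref{proper}, $Tx$ agrees with $y^+$ up to level $k$. So $T$ is continuous, and by compactness it is a homeomorphism.

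Finally, let $f\in C(Y,\Z)$. At a deep vertex $e$, the right side of \eqref{coordinates} equals $f(o(e))-f(t(e))$. By \eqref{weights}, the index homomorphism of $T$ is $\partial$.
\end{proof}

\begin{proof}[Proof of the rank bound]
Telescope $B$ so that $|V_n|=d$ for all $n\geq1$. Then $G$ has rank at most $d$, and it has at most $d$ maximal ideals. A continuous integer function on $\Prim G$ is determined by its values at the maximal ideals. By (A1), $\ker\partial$ has rank at most $d$. So $|Y|\leq2d$.

We simplify the graph $\Gamma'$ after each use of Proposition \ref{refinement}, using a parity argument from \cite{ES}. At a deep level, replace each arc $e'$ by $(a_{e'})_v$ parallel copies of weight $[v]$, for each of the $d$ vertices $v$. Suppose that two arcs have the same $v$, origin and terminus, and that their vectors $\xi\in\N^d$ are distinct but congruent modulo $2$. Replace both vectors by their average. The averaged multiset of arcs of $\Gamma$ is connected, contains both end nodes and has the same net outflows. So Euler's theorem supplies a new path $\tau$.

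This operation decreases $\sum\|\xi\|_2^2$, so it can be repeated only finitely often. At the end, at most $2^d$ different vectors remain for each choice of $v$, origin and terminus. Merge the arcs with identical data, adding their weights. None of these changes affects (1), \eqref{weights}, or the set of pairs of cells that are joined in $\Gamma'_\q$. So the new graph is coherent, and it has at most $d\,|Y|^22^d\leq4d^32^d$ arcs.
\end{proof}

\section{Explicit criteria}\label{applications}

Call $G$ \emph{recurrent} if none of its quotients by a prime has an atom. Equivalently, no tail class has an isolated point. For such groups the sign condition disappears.

\begin{lemma}\label{recurrent}
Let $G$ be recurrent. A datum satisfying {\rm(A1)} and {\rm(A3)} satisfies {\rm(A4)} if and only if $p^+=p^-$.
\end{lemma}

\begin{proof}
Suppose that $g=\partial1_U$ is strictly positive in $G/\p$. Choose $c>0$ with $2c\leq g$. Then $g\leq2(g-c)$, so (A3) gives $g\leq g-c$, which is absurd. By taking complements, $\partial1_U$ is never strictly negative either. If $p^+=p^-$, this and (A1) give (A4).

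Conversely, assume (A4), let $\p=p^+(y)$, and suppose that $y\notin Y_\p^-$. Take a clopen set $U\ni y$ that misses $Y_\p^-$. Then $\partial1_U\geq0$ in $G/\p$, so $\partial1_U\in\p$. This contradicts (A1), since $1_U$ is not constant on $Y_\p$. Hence $p^+(y)\subset p^-(y)$, and the reverse inclusion is symmetric.
\end{proof}

Let $I$ be a simple non-cyclic dimension group. Its \emph{infinitesimal subgroup} $\Inf(I)$ consists of the $g$ such that $-a\leq g\leq a$ for every non-zero $a\in I^+$. A subgroup is \emph{pure} if the quotient by it is torsion-free, and $\Inf(I)$ is pure in $I$. For $Y\neq\emptyset$, the group $C(Y,\Z)/\Z$ is free abelian. Its rank is $|Y|-1$ if $Y$ is finite, and is countably infinite otherwise.

\begin{corollary}\label{simple}
Let $G$ be simple and non-cyclic. Then $B$ is equivalent to a perfectly ordered diagram with $X_{\max}\cong Y$ if and only if $\Inf(G)$ has a pure subgroup isomorphic to $C(Y,\Z)/\Z$.
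\end{corollary}

\begin{proof}
The only prime is $0$. Condition (A1) says that $\ker\partial$ consists of the constants, and (A2) says that $\im\partial$ is pure. Every non-zero positive element is an order unit, so (A3) says that $\im\partial\subset\Inf(G)$. Condition (A4) follows from Lemma \ref{recurrent}.
\end{proof}

This case is close to the constructions in \cite{GPS}. The next one contains those diagrams of the class $\mathcal A$ of \cite{BKY} whose middle block has a non-cyclic dimension group. For them, $K$ is the finite set of minimal components; compare \cite{BNS}.

\begin{corollary}\label{twostep}
Let $G$ be recurrent. Suppose that a non-zero ideal $I\neq G$ is contained in every non-zero ideal, and that $K=\Prim(G/I)$ is Hausdorff. Then $B$ is equivalent to a perfectly ordered diagram if and only if $\Inf(I)$ has a pure subgroup isomorphic to $C(K,\Z)/\Z$.
\end{corollary}

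\begin{proof}
Here $I$ is simple and non-cyclic, $0$ is a prime, and $K$ is a zero-dimensional compact metrizable space consisting of the maximal ideals.

Given an admissible datum, write $p=p^+=p^-$. By (A1), $p$ maps $Y_I$ onto $K$. Choose a continuous retraction $\rho:Y\to Y_I$, and put $D\varphi=\partial(\varphi\circ p\circ\rho)$ for $\varphi\in C(K,\Z)$. Then $\im D\subset I$ by (A1), and so $\im D\subset\Inf(I)$ by (A3). By \eqref{constant} for the prime $0$, the kernel of $D$ consists of the constants and its image is pure.

Conversely, let $Y=K$ and let $p^\pm$ be the inclusion. Let $\partial:C(K,\Z)\to\Inf(I)$ have pure image, with the constants as its kernel. Conditions (A1) and (A2) are immediate, both for $J=0$ and for $J\supset I$. Every non-zero $a\in G^+$ dominates a non-zero element of $I^+$, and hence every element of $\Inf(I)$. This gives (A3), and Lemma \ref{recurrent} gives (A4).
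\end{proof}

A diagram of finite rank has finitely many ideals, so the following result covers all recurrent diagrams of finite rank.

\begin{corollary}\label{finite}
Let $G$ be recurrent, with finitely many ideals and with maximal ideals $\m_1,\dots,\m_k$. Then $B$ is equivalent to a perfectly ordered diagram if and only if there are $d_1,\dots,d_k\in G$ such that:
\begin{enumerate}
\item for each prime $\p$, the map $\Z^k\to G/\p$, $n\mapsto\sum n_id_i$, has pure image, and its kernel consists of the vectors that are constant on $\{i:\p\subset\m_i\}$;
\item if $g$ is a sum of $d_i$ with distinct indices, $a\in G^+$, and $g\leq Na$ for some $N\in\N$, then $g\leq a$.
\end{enumerate}
In that case the ordering can be chosen with exactly $k$ maximal paths.
\end{corollary}

\begin{proof}
Given an admissible datum, the open sets $\{y:p^+(y)\subset\m_i\}$ cover $Y$. Choose a clopen partition $U_1,\dots,U_k$ subordinate to this cover. Then $Y_{\m_i}\subset U_i$, and $U_i$ meets $Y_\p$ exactly when $\p\subset\m_i$. The elements $d_i=\partial1_{U_i}$ satisfy (1) by \eqref{constant}, and (2) by (A3).

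Conversely, put $Y=\{1,\dots,k\}$, $p^\pm(i)=\m_i$ and $\partial n=\sum n_id_i$. By (1) and Corollary \ref{local}(1), we have $\partial n\in J$ exactly when $n$ is constant on $Y_\p$ for each prime $\p\supset J$. An integer function on the finite space $\Prim(G/J)$ is continuous exactly when it takes equal values at comparable primes. This gives (A1). If $\partial n\in J+\ell G$, then by (1), $n$ is constant modulo $\ell$ on each of these sets $Y_\p$. So its vector $n_0$ of residues in $\{0,\dots,\ell-1\}$ has $\partial n_0\in J$, which gives (A2). Finally, (2) is (A3), and Lemma \ref{recurrent} gives (A4).
\end{proof}

\begin{example}\label{matrices}
Consider the stationary diagrams with incidence matrices
\[
F=\begin{pmatrix}3&1\\1&3\end{pmatrix},\qquad F'=\begin{pmatrix}3&1\\4&3\end{pmatrix}.
\]
For $F$ the infinitesimal subgroup is $\Z[1/2]$, which has no non-zero pure cyclic subgroup. Although there are infinitesimals, every perfect ordering on every equivalent diagram has just one maximal path.

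For $F'$ the infinitesimal subgroup is generated by the fixed vector $(1,-2)$. So some equivalent diagram has a perfect ordering with two maximal paths. No telescoping of the given diagram has one, since \eqref{coordinates} would force the generator to have coordinates in $\{0,\pm1\}$.

Now use these matrices as the middle block of a diagram in the class $\mathcal A$, with two non-cyclic minimal components. With $F$, no equivalent diagram has a perfect ordering, by Corollary \ref{twostep}. With $F'$, some equivalent diagram has one. However, no telescoping does, because the proof of Corollary \ref{twostep} would again make $\pm(1,-2)$ an element of the form $\partial1_U$.
\end{example}

\begin{example}
The topology of the spectrum can be an obstruction by itself. Let $G$ consist of the rational sequences $(g_1,g_2,q_1,q_2,\dots)$ with $q_n=g_1+g_2$ for all large $n$, ordered coordinatewise. Its primes are the kernels $\m_1,\m_2,\p_1,\p_2,\dots$ of the coordinates. The $\p_n$ are isolated, and they converge to both $\m_1$ and $\m_2$.

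Suppose that there is an admissible datum. Choose a clopen set $U$ that contains $Y_{\m_1}$ and misses $Y_{\m_2}$. Then $\partial1_U\in I(c)$ for some positive $c\in\m_1\cap\m_2$. The set $N(c)$ is compact and discrete, hence finite. By \eqref{sides}, a locally constant function on its complement separates $\m_1$ from $\m_2$, which is impossible. The same argument applies to every recurrent group with this spectrum, whatever its infinitesimals.
\end{example}

\section{The Borel space of diagrams}\label{complexity}

Bratteli diagrams, coded by their sequences of incidence matrices, form a Polish space. Let $\mathcal P$ be the set of diagrams that are equivalent to a perfectly ordered diagram. Conditions on ranks, growth rates or convergence of series of matrix entries define Borel sets. The next result shows that no such condition describes $\mathcal P$.

\begin{theorem}\label{analytic}
The set $\mathcal P$ is analytic, and every analytic set is Borel reducible to it. In particular, $\mathcal P$ is not Borel.
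\end{theorem}

\begin{proof}
Membership in $\mathcal P$ asserts the existence of a second diagram, an equivalence, an ordering and a homeomorphism, subject to Borel conditions. So $\mathcal P$ is analytic. The trees $\mathcal T\subset\N^{<\N}$ that have an infinite branch form a complete analytic set \cite{Ke}. We reduce this set to $\mathcal P$.

Let $L$ be the free abelian group on $\N^{<\N}$. Assign distinct prime numbers $\ell_w$ to the non-zero $w\in L$, so that $\ell_w$ divides no non-zero coordinate of $w$. Given $\mathcal T$, call a vector \emph{bad} if its support is not a chain in $\mathcal T$. Let $H_{\mathcal T}\subset L\otimes\Q$ be generated by $L$ and by the vectors $\ell_w^{-j}w$, for bad $w\in L$ and $j\geq1$. We claim that $H_{\mathcal T}$ has a pure free subgroup of infinite rank if and only if $\mathcal T$ has an infinite branch.

Let $b$ be an infinite branch, and let $x\in H_{\mathcal T}$ be supported on $b$. Only the primes $\ell_w$ with $w$ bad could divide a denominator of $x$. For such a $w$, we have $x=x_0+qw$ with $q\in\Q$ and with $x_0$ integral at $\ell_w$. The vector $w$ has a non-zero coordinate outside $b$, and this coordinate is a unit at $\ell_w$. Since $x$ vanishes there, $q$ is integral at $\ell_w$. Hence $x\in L$. So the free group on $b$ is pure in $H_{\mathcal T}$.

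Conversely, let $F$ be a pure free subgroup of infinite rank. If $F$ contained a bad vector, it would contain a bad $w\in L$. By purity, $w$ would be divisible in $F$ by all powers of $\ell_w$, which is impossible in a free group. So all supports of elements of $F$ are chains in $\mathcal T$. The union of the supports of $x$ and $x'$ is the support of $x+Nx'$ for large $N$. Hence the union of all the supports is a chain, and it is infinite. This proves the claim.

Let $I_{\mathcal T}=\Q\oplus H_{\mathcal T}$, where the non-zero positive elements are those with positive first coordinate. This is a simple non-cyclic dimension group, and $\Inf(I_{\mathcal T})=H_{\mathcal T}$. Let $K$ be the Cantor set, and let $C(K,\Q)$ denote the locally constant rational functions on it. Order $G_{\mathcal T}=C(K,\Q)\oplus I_{\mathcal T}$ lexicographically: $(f,i)\geq0$ if $f\geq0$ and $f\neq0$, or if $f=0$ and $i\geq0$. This group is unperforated and has the order unit $(1,0)$. To interpolate between two pairs, take the maximum of the two lower first coordinates, and then use interpolation or directedness in $I_{\mathcal T}$. So $G_{\mathcal T}$ is a dimension group, and it satisfies the hypotheses of Corollary \ref{twostep}.

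The groups $G_{\mathcal T}$ are subgroups of one fixed countable ordered group, and they depend on $\mathcal T$ in a Borel way. The construction of \cite{EHS} produces a diagram $B_{\mathcal T}$ for $G_{\mathcal T}$ by a sequence of choices from countable sets. Taking the first possible choice each time makes $\mathcal T\mapsto B_{\mathcal T}$ a Borel map. By Corollary \ref{twostep} and the claim, $B_{\mathcal T}\in\mathcal P$ if and only if $\mathcal T$ has an infinite branch.
\end{proof}

\end{document}
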